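\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ppn}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\dmin}{d_{\min}}
\DeclareMathOperator{\ath}{artanh}
\allowdisplaybreaks

\title[Regular LDPC Codes]{Limit Theorems for the Weight Distribution and the Minimum Distance of Regular LDPC Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the weight distribution and the minimum distance of a typical binary $(l,k)$-regular low-density parity-check code of length $n$, for all degrees $3\le l<k$. Gallager computed the average number of codewords of each weight and deduced a lower bound $(\delta-o(1))n$ on the distance. Replica calculations predict that the average is also typical, and hence that this bound is attained. We prove the prediction. At every non-extreme relative weight where the expected number of codewords diverges, the actual number divided by its mean converges to an explicit positive random variable. The minimum distance equals $\delta n+(2\gamma)^{-1}\log n+O_P(1)$ for an explicit constant $\gamma$. As an application, we find the exact threshold for detecting a planted codeword. The main step is to locate the global maximizers of a four-color free energy, for all degrees and all weights.
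\end{abstract}

\maketitle

\section{Introduction}

Low-density parity-check (LDPC) codes, introduced by Gallager \cite{Gal}, are linear codes in which every bit takes part in a bounded number of parity checks. They are widely used in communication and storage \cite{RU}, and they are basic examples of diluted spin systems with many-body interactions \cite{MM}. Two of the first things one wants to know about a code are the number of codewords of each weight and the least weight of a non-zero codeword, called the minimum distance. For random regular LDPC codes, Gallager found the exponential growth rate of the \emph{expected} number of codewords. This rate is negative at relative weights below a constant $\delta>0$, so a typical code of length $n$ has distance at least $(\delta-o(1))n$. A first moment gives no bound in the other direction, because the expectation may come from a few exceptional codes. The question we address is whether a typical code has as many codewords as the average suggests, and in particular whether Gallager's bound is its true distance.

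Average weight distributions are well understood \cite{LS,BuM,DRU}, and so is the total number of codewords of a typical regular code \cite{MC}. For a prescribed weight, replica calculations predict that the typical and average growth rates agree in regular ensembles, although they can differ in irregular ones \cite{DMU}. The closest rigorous results are those of Barak and Burshtein \cite{BB} and Rathi \cite{Rat}, who estimated the second moment. Their conclusions depend on where an overlap exponent attains its maximum, a condition that is checked numerically for given degrees and weights. Moreover, the resulting probability bounds do not in general tend to one. Galanis, \v{S}tefankovi\v{c} and Vigoda \cite{GSV} control second moments of spin systems on random regular bipartite graphs by a matrix norm argument, but that argument works at maximizers of the first moment, whereas here the weight is prescribed. The second moment method has also given sharp thresholds for regular exact cover \cite{Moo} and, through a study of belief propagation fixed points, for the regular $2$-in-$k$ problem \cite{PP}. We know of no earlier proof of the prediction for LDPC codes that covers all degrees. We give one here.

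Our plan resembles that of Bhowal and Mukherjee \cite{BM} on the tensor Curie-Weiss Potts model. They reduce a many-color free energy to a function of one variable, and use Descartes' rule of signs on its second derivative to show that it has very few stationary points. This identifies the global maximizers for all parameters at once. A Laplace approximation, uniform under small perturbations of the parameters, then gives the limit laws. A pair of binary words is a configuration with four colors, and in Fourier coordinates a parity check on $k$ bits contributes a sum of $k$-th powers, which is the form of the tensor Potts energy. For one codeword, Descartes' rule applies as it does in \cite{BM}. For a pair, the one-variable function is only given implicitly, and we replace the root count by a proof that the second derivative is positive at every stationary point of positive correlation.

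\subsection{Model Description}
Fix integers $3\le l<k$, and write
\[ j:=k-1 \]
throughout. Let $n\to\infty$ along integers for which $m:=ln/k$ is an integer. Take $n$ variables with $l$ half-edges each and $m$ checks with $k$ sockets each, and match half-edges to sockets by a uniformly random bijection. The resulting bipartite multigraph is the \emph{Tanner graph}. A word $c\in\{0,1\}^n$ gives each socket the value of the variable matched to it. It is a \emph{codeword} if every check receives an even number of ones. This is the standard $(l,k)$-regular ensemble \cite{RU}; Gallager used a layered variant with the same average growth rate.

Let $Z_w$ be the number of codewords with exactly $w$ ones, and let
\[ \dmin:=\min\{w\ge1: Z_w>0\}. \]
We call $w$ \emph{admissible} if $lw$ is even, since otherwise $Z_w=0$. We identify the bits $0,1$ with the signs $+1,-1$, so that a word of weight $w$ has \emph{bias} $1-2w/n$. The bias of a codeword lies in the closure of
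\[ I:=(-1,1)\quad(k\text{ even}),\qquad I:=(-1+2/k,\,1)\quad(k\text{ odd}). \]

\subsection{The Average Weight Distribution}
Let $\cE$ be the set of vectors in $\{\pm1\}^k$ with product $1$. For $x\in(-1,1)$, let $\nu_x$ be the law of $k$ independent signs of mean $x$, conditioned to lie in $\cE$. Under $\nu_x$, the mean of one coordinate and the correlation of two coordinates are
\begin{equation}\label{beta}
\beta=\frac{x+x^{j}}{1+x^k},\qquad \kappa=\frac{x^{j-1}}{1+x^2+\dots+x^{2j-2}} .
\end{equation}
The map $x\mapsto\beta$ is an increasing diffeomorphism onto $I$, so we regard $x$ and $\kappa$ as functions of $\beta$. The AM--GM inequality gives $|\kappa|<1/j$, and hence
\begin{equation}\label{KS}
(l-1)j\kappa^2<1 .
\end{equation}
Write $H$ for entropy, $\eta(\beta)$ for the entropy of a sign of mean $\beta$, and $v:=(1-\beta^2)/4$. Gallager's exponent is
\[ f(\beta):=\frac lk H(\nu_x)-(l-1)\eta(\beta), \]
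extended to the closure of $I$ by continuity. Thus $f(0)=(1-l/k)\log2$ and $f(1)=0$. The following facts are known \cite{Gal,LS,RU}, and we include short proofs in Appendices \ref{first} and \ref{one}.

\begin{ppn}\label{known}
\begin{enumerate}
\item[(i)] Uniformly over admissible $w$ with $\beta=1-2w/n$ in a compact subset of $I$,
\[ \E Z_w=(1+o(1))\,\frac{2\,e^{nf(\beta)}}{\sqrt{2\pi nv(1+j\kappa)}} . \]
\item[(ii)] The function $f$ has a unique zero $\beta_*$ in $(0,1)$. It satisfies $f'(\beta_*)<0$, $f<0$ on $(\beta_*,1)$, and $f<f(0)$ on $(0,1]$.
\end{enumerate}
\end{ppn}

We put
\[ \delta:=\frac{1-\beta_*}2,\qquad \gamma:=-2f'(\beta_*)>0 . \]
For example, $\delta\approx0.0227$ when $(l,k)=(3,6)$. Our results are as follows.
\begin{itemize}
\item Wherever $f>0$, a typical code has $e^{nf+o(n)}$ codewords of the corresponding weight. More precisely, $Z_w/\E Z_w$ has a positive limit in distribution, determined by the short cycles of the Tanner graph.
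\item The same limit holds at the zeros of $f$ in $I$, as long as $\E Z_w$ diverges, however slowly.
\item Consequently $\dmin/n\to\delta$ in probability, and $\dmin$ stays within $O_P(1)$ of a deterministic sequence.
\end{itemize}

Section \ref{sec:weight} states the limit theorem for $Z_w$, and Section \ref{sec:dist} the one for $\dmin$. Section \ref{sec:plant} applies the first of these to a testing problem. Section \ref{sec:sketch} outlines the arguments, which are carried out in full in the appendices.

\section{Asymptotics of the Weight Distribution}\label{sec:weight}

We first introduce the free energy of a pair of codewords. For real $\beta,t$, put
\[ \mu_{\beta,t}(\sigma,\sigma'):=\tfrac14(1+\beta\sigma+\beta\sigma'+t\sigma\sigma'),\qquad(\sigma,\sigma')\in\{\pm1\}^2 . \]
Two words of bias $\beta$ at Hamming distance $d$ have joint empirical distribution $\mu_{\beta,t}$ with $t=1-2d/n$.

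\begin{defn}
Let $\cD$ be the set of $(\beta,t)$ for which some law on $\cE\times\cE$ has $\mu_{\beta,t}$ as the average of its $k$ one-position marginals. Let $\Psi(\beta,t)$ be the largest entropy of such a law. The \emph{pair free energy} is
\[ F(\beta,t):=\frac lk\Psi(\beta,t)-(l-1)H(\mu_{\beta,t}),\qquad(\beta,t)\in\cD . \]
\end{defn}

The set $\cD$ is a compact convex polygon. The function $\Psi$ is concave and upper semicontinuous on this polygon, so $F$ is continuous. Independent pairs and identical pairs give, respectively,
\begin{equation}\label{ends}
F(\beta,\beta^2)=2f(\beta),\qquad F(\beta,1)=f(\beta).
\end{equation}
Our first theorem says that no other overlap competes with these two.

\begin{thm}\label{land}
Let $\beta\in I$. If $(\beta,t)\in\cD$ and $t\notin\{\beta^2,1\}$, then
\[ F(\beta,t)<\max\{f(\beta),2f(\beta)\}. \]
Moreover, $\partial_tF(\beta,\beta^2)=0$ and
\begin{equation}\label{hess}
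\partial_t^2F(\beta,\beta^2)=-\frac{1-(l-1)j\kappa^2}{16v^2(1+j\kappa^2)}<0 .
\end{equation}
\end{thm}

Appendix \ref{max} contains the proof. To describe the limit of $Z_w$, let $\xi_1,\xi_2,\dots$ be independent Poisson variables with means
\[ \lambda_i:=\frac{((l-1)j)^i}{2i},\qquad\text{and set}\qquad W_\beta:=\prod_{i\ge1}(1+\kappa^i)^{\xi_i}e^{-\lambda_i\kappa^i}. \]
By \eqref{KS} and Lemma \ref{ssc}, the product converges almost surely, $W_\beta>0$ almost surely, $\E W_\beta=1$, and
\[ \E W_\beta^2=\exp\Big(\sum_{i\ge1}\lambda_i\kappa^{2i}\Big)=\big(1-(l-1)j\kappa^2\big)^{-1/2}. \]

\begin{thm}[Asymptotic distribution of $Z_w$]\label{main}
Let $w=w_n$ be admissible, with $1-2w/n\to\beta\in I$ and $\E Z_w\to\infty$. Then
\[ \frac{Z_w}{\E Z_w}\xrightarrow{D}W_\beta . \]
\end{thm}

We prove this in Appendix \ref{proofmain}. The limit is random unless $\beta=0$, which explains why Chebyshev's inequality alone does not give probability tending to one. Together with Proposition \ref{known} and Markov's inequality, the theorem confirms the replica prediction.

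\begin{cor}\label{quenched}
Let $w=w_n$ be admissible, with $1-2w/n\to\beta\in I$. If $f(\beta)>0$, then $n^{-1}\log Z_w\to f(\beta)$ in probability. If $f(\beta)<0$, then $\p(Z_w=0)\to1$.
\end{cor}

\section{Asymptotics of the Minimum Distance}\label{sec:dist}

Theorem \ref{main} allows $f(\beta)=0$. We can therefore apply it inside the window where the first codewords appear, and this locates the distance up to a bounded error.

\begin{thm}[Asymptotics of $\dmin$]\label{dist}
For all $3\le l<k$, the sequence
\[ \dmin-\delta n-\frac{\log n}{2\gamma} \]
is tight. In particular, $\dmin/n\to\delta$ in probability.
\end{thm}

The proof appears in Appendix \ref{proofdist}. The lower bound is Gallager's first moment argument with the polynomial factor retained. The upper bound is the new part. We do not identify the law of the bounded remainder.

The Tanner graph has no multiple edges with probability tending to $e^{-\lambda_1}>0$ (Lemma \ref{cyc}). Hence Corollary \ref{quenched} and Theorem \ref{dist} also hold for the uniformly random simple $(l,k)$-regular Tanner graph.

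\section{Detection of a Planted Codeword}\label{sec:plant}

Choose a uniformly random word of admissible weight $w$, and sample the Tanner graph conditioned on this word being a codeword. Let $\p_w$ be the law of the graph. An observer who sees only the graph wants to test $\p$ against $\p_w$.

\begin{cor}
Let $w=w_n$ be admissible, with $1-2w/n\to\beta\in I$.
\begin{enumerate}
\item[(i)] If $\E Z_w\to0$, there is a test whose two error probabilities tend to $0$.
\item[(ii)] If $\E Z_w\to\infty$, then $\p$ and $\p_w$ are mutually contiguous, and the least possible sum of the two error probabilities tends to $\E\min\{W_\beta,1\}>0$.
\end{enumerate}
\end{cor}

\begin{proof}
For (i), reject $\p$ when $Z_w>0$. For (ii), the likelihood ratio $d\p_w/d\p$ is $Z_w/\E Z_w$. By Theorem \ref{main} it converges under $\p$ to a positive variable of mean one, so Le Cam's first lemma gives contiguity. The least sum of errors is $\E\min\{Z_w/\E Z_w,1\}$, which converges to the stated limit.
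\end{proof}

Thus a planted codeword of relative weight in $(0,\delta)$ can be detected reliably, and one of relative weight in $(\delta,1/2]$ cannot. In the second range the planted laws are contiguous to one another, so the planted weight has no consistent estimator.

\section{Sketch of Proof}\label{sec:sketch}

The expected number of pairs of codewords with overlap $t$ is roughly $e^{nF(\beta,t)}$, so everything depends on the maximizers of $F(\beta,\cdot)$. Lagrange multipliers show that $4\partial_tF=(l-1)S-T$, where $T$ and $S$ are the log odds ratios of a four-color law and of its $j$-fold convolution. For $t>\beta^2$, a hyperbolic change of variables makes $S$, $T$ and the constraint on $\beta$ explicit. We then show that $(l-1)S-T$ can only cross zero upwards, so the maximum over $[\beta^2,1]$ is at an endpoint. For $t<\beta^2$ the function $F(\beta,\cdot)$ is increasing, except possibly when $k$ is even and $t<0$. In that case we vary $\beta$ instead of $t$ and compare with $\beta=0$, where the problem reduces to a single codeword.

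Given Theorem \ref{land}, a Laplace approximation around $t=\beta^2$ evaluates the second moment. When $f(\beta)=0$ the endpoint $t=1$ is also a maximizer, and we bound its neighborhood by a direct count with no polynomial loss. The limiting variance is exactly the one produced by short cycles, so the small subgraph conditioning method of Robinson and Wormald \cite{RW}, in Janson's form \cite{Jan}, yields Theorem \ref{main}. Theorem \ref{dist} follows by taking $w$ just above the point where $\E Z_w$ is of order one.

\appendix

\section{Proofs of the Asymptotics of the Weight Distribution}\label{proofmain}

\subsection{Proof of Proposition \ref{known} (i)}\label{first}
A fixed word of weight $w$ induces a uniformly random assignment of $lw$ ones to the $ln$ sockets. Hence
\[ \E Z_w=\binom nw\binom{ln}{lw}^{-1}N_1, \]
where $N_1$ counts such assignments with an even number of ones in every check. Choose $x$ to match $\beta=1-2w/n$. Under $\nu_x^{\otimes m}$, the total number of ones has mean $lw$, and each assignment counted by $N_1$ has probability $e^{-mH(\nu_x)}$. The number of ones in a check has span $2$ and variance $kv(1+j\kappa)$. By Lemma \ref{llt},
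\[ N_1\sim\frac{2e^{mH(\nu_x)}}{\sqrt{2\pi lnv(1+j\kappa)}} . \]
By Stirling's formula, the ratio of the binomial coefficients is asymptotic to $l^{1/2}e^{-(l-1)n\eta(\beta)}$. \qed

\subsection{The second moment}
In the rest of this appendix, $w$ is as in Theorem \ref{main} and $\beta_n:=1-2w/n$. Since $\E Z_w\to\infty$, we have $f(\beta)\ge0$.

\begin{lem}\label{second}
$\E Z_w^2/(\E Z_w)^2\to(1-(l-1)j\kappa^2)^{-1/2}$.
\end{lem}

\begin{proof}
For even $d$, let $Y_d$ be the number of ordered pairs of codewords of weight $w$ at distance $d$. Put $t=1-2d/n$ and $\mu=\mu_{\beta_n,t}$. Then
\begin{equation}\label{pairs}
\E Y_d=\binom n{n\mu}\binom{ln}{ln\mu}^{-1}N_2 ,
\end{equation}
where $N_2$ counts the elements of $(\cE\times\cE)^m$ in which the four colors occur with frequencies $\mu$. Subadditivity and concavity of entropy, applied to a uniformly random such element, show that $N_2=0$ unless $(\beta_n,t)\in\cD$, and that $N_2\le e^{m\Psi(\beta_n,t)}$. Therefore
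\begin{equation}\label{crude}
\E Y_d\le n^{O(1)}e^{nF(\beta_n,t)} .
\end{equation}
Fix a small $\varepsilon>0$. We split $\E Z_w^2=\sum_d\E Y_d$ into three parts.

\emph{Pairs with $d\le\varepsilon n$.} The sum modulo $2$ of two codewords at distance $d$ is a codeword of weight $d$. By Lemma \ref{low}, these pairs contribute $(1+o(1))\E Z_w$, which is $o((\E Z_w)^2)$.

\emph{Pairs with $d>\varepsilon n$ and $|t-\beta_n^2|>\varepsilon$.} Since $f(\beta)\ge0$, Theorem \ref{land} and the continuity of $F$ on the compact set $\cD$ give $c>0$ such that $F(\beta_n,t)\le2f(\beta_n)-c$ in this range for large $n$. By \eqref{crude} and Proposition \ref{known} (i), the contribution is $o((\E Z_w)^2)$.

\emph{Pairs with $|t-\beta_n^2|\le\varepsilon$.} Here $(\beta_n,t)$ stays in a compact subset of the interior of $\cD$. The law $\nu$ attaining $\Psi(\beta_n,t)$ has full support and belongs to an exponential family (Appendix \ref{reduce}). Each element counted by $N_2$ has probability $e^{-m\Psi(\beta_n,t)}$ under $\nu^{\otimes m}$.

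Write a sample from $\nu$ as two subsets $X,X'$ of the $k$ sockets, and let $\Sigma$ be the covariance matrix of $(|X|,|X'|,|X\cap X'|)$. This vector takes the values $0$, $(2,0,0)$, $(0,2,0)$ and $(2,2,1)$, so its values generate the lattice $2\Z\times2\Z\times\Z$, of index $4$. Lemma \ref{llt} and Stirling's formula turn \eqref{pairs} into
\begin{equation}\label{sharp}
\E Y_d\sim\frac{4\,e^{nF(\beta_n,t)}}{(2\pi n)^{3/2}\sqrt{\det(\Sigma/k)}},
\end{equation}
uniformly in this range.

At the point $(\beta,\beta^2)$, the sets $X,X'$ are independent with law $\nu_x$. Let $\omega=(1-\beta)/2$. Replacing $|X\cap X'|$ by $\sum_i(1_X(i)-\omega)(1_{X'}(i)-\omega)$ does not change $\det\Sigma$. The new coordinate is uncorrelated with $|X|$ and $|X'|$, and its variance is $kv^2(1+j\kappa^2)$. At this point, therefore,
\[ \det(\Sigma/k)=v^4(1+j\kappa)^2(1+j\kappa^2). \]
Now put $z=\sqrt n\,(t-\beta_n^2)$, which runs over a grid of mesh $4/\sqrt n$. Dividing \eqref{sharp} by $(\E Z_w)^2$ gives, for bounded $z$,
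\[ \frac{\E Y_d}{(\E Z_w)^2}\sim\frac{\exp\big(\tfrac12\partial_t^2F(\beta,\beta^2)z^2\big)}{v\sqrt{2\pi n(1+j\kappa^2)}} . \]
If $\varepsilon$ is small, \eqref{hess} shows that the left side is at most $Cn^{-1/2}e^{-cz^2}$ throughout the range. The sum therefore converges to
\[ \frac1{4v\sqrt{(1+j\kappa^2)\,|\partial_t^2F(\beta,\beta^2)|}}=\big(1-(l-1)j\kappa^2\big)^{-1/2}. \qedhere \]
\end{proof}

\subsection{Short cycles}
Let $C_i$ be the number of cycles of length $2i$ in the Tanner graph, a pair of parallel edges being a cycle of length $2$. Write $(C)_a$ for the falling factorial.

\begin{lem}\label{cyc}
For all fixed non-negative integers $a_1,\dots,a_s$,
\[ \E\prod_{i\le s}(C_i)_{a_i}\to\prod_{i\le s}\lambda_i^{a_i},\qquad \frac{\E\big[Z_w\prod_{i\le s}(C_i)_{a_i}\big]}{\E Z_w}\to\prod_{i\le s}\big(\lambda_i(1+\kappa^i)\big)^{a_i}. \]
In particular, the $C_i$ converge jointly in distribution to the $\xi_i$.
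\end{lem}

\begin{proof}
By symmetry, the second ratio is an expectation conditioned on a fixed word $c$ of weight $w$ being a codeword. Under this conditioning, the assignment of values to sockets is uniform among those counted by $N_1$. Given the assignment, half-edges are matched uniformly to sockets of the same value. By Lemma \ref{llt}, the values seen by any fixed number of checks converge to independent samples from $\nu_x$.

Let $\pi$ and $\pi_2$ be the laws of one and of two coordinates under $\nu_x$. We count rooted oriented cycles whose variables have values $\sigma_1,\dots,\sigma_i$ in order, with $\sigma_{i+1}=\sigma_1$. Asymptotically, the $a$-th variable and an ordered pair of its half-edges can be chosen in $n\pi(\sigma_a)l(l-1)$ ways. The next check and an ordered pair of its sockets can be chosen in $mkj=lnj$ ways, and these sockets have the required values with probability $\pi_2(\sigma_a,\sigma_{a+1})$. The two edges at the $a$-th variable are then present with probability $(ln\pi(\sigma_a))^{-2}$. So the conditional mean of $C_i$ tends to
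\[ \frac{((l-1)j)^i}{2i}\sum_{\sigma_1,\dots,\sigma_i}\prod_{a=1}^i\frac{\pi_2(\sigma_a,\sigma_{a+1})}{\pi(\sigma_a)}=\lambda_i(1+\kappa^i), \]
because the matrix $\pi_2(\sigma,\sigma')/\pi(\sigma)$ has eigenvalues $1$ and $\kappa$.

For families of vertex-disjoint cycles, the same count factorizes. A family of distinct cycles that are not vertex-disjoint has a union with more edges than vertices. Any $e$ specified edges are present with probability $O(n^{-e})$, so such families contribute $O(1/n)$. This proves the second limit. The first follows from the same count with no values attached.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Apply Lemma \ref{ssc} with $Y=Z_w$ and $\epsilon_i=\kappa^i>-1$. Its hypotheses are supplied by Lemma \ref{cyc}, by \eqref{KS}, and by Lemma \ref{second}. \qed

\section{Proof of Theorem \ref{dist}}\label{proofdist}

Let $a_n:=\delta n+(2\gamma)^{-1}\log n$. For $w=\delta n+O(\log n)$, Taylor's theorem gives $nf(1-2w/n)=\gamma(w-\delta n)+o(1)$. Hence, for admissible $w$ in this range,
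\begin{equation}\label{window}
\E Z_w\asymp e^{\gamma(w-a_n)} .
\end{equation}
It suffices to show that $\p(|\dmin-a_n|>K_n+2)\to0$ whenever $K_n\to\infty$ and $K_n\le\log n$.

Let $w$ be an even integer in $[a_n+K_n,a_n+K_n+2]$. Then $\E Z_w\to\infty$ by \eqref{window}. Since $W_{\beta_*}>0$ almost surely, Theorem \ref{main} gives $\p(\dmin\le w)\ge\p(Z_w>0)\to1$.

For the other direction, fix a small $\varepsilon>0$. The weights $1\le w\le\varepsilon n$ contribute $o(1)$ to $\sum_w\E Z_w$, by Lemma \ref{low}. The weights $\varepsilon n\le w\le(\delta-\varepsilon)n$ contribute an exponentially small amount, by Proposition \ref{known}. On the range $(\delta-\varepsilon)n\le w\le a_n-K_n$, the quantity $nf(1-2w/n)$ increases by at least $\gamma/2$ when $w$ increases by one. The sum over this range is thus dominated by a geometric series, and it is $O(e^{-\gamma K_n})$. Markov's inequality gives $\p(\dmin\le a_n-K_n)\to0$. \qed

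\section{Technical Lemmas}

The first two lemmas are quoted. One is the lattice local limit theorem \cite[Section 22]{BR}, in the uniform form that its proof by Fourier inversion gives.

\begin{lem}\label{llt}
Consider a compact family of laws with a common finite support in $\Z^s$. Suppose that the support contains $0$ and generates a lattice $L$ of finite index $[\Z^s:L]$. If a law in the family has covariance matrix $\Sigma$, then a sum of $m$ independent samples from it equals $z$ with probability
\[ (1+o(1))\,[\Z^s:L]\,\big((2\pi m)^s\det\Sigma\big)^{-1/2}. \]
This holds uniformly over the family and over $z\in L$ within a bounded distance of the mean of the sum.
\end{lem}

The other is Janson's theorem \cite[Theorem 1 and Lemma 1]{Jan}.

\begin{lem}\label{ssc}
Let $\lambda_i>0$ and $\epsilon_i>-1$ satisfy $\sum_i\lambda_i\epsilon_i^2<\infty$. For each $n$, let $Y\ge0$ be a random variable with $\E Y>0$, and let $C_1,C_2,\dots$ be non-negative integer random variables on the same space. Suppose that, as $n\to\infty$:
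\begin{enumerate}
\item[(a)] the $C_i$ converge jointly in distribution to independent Poisson variables $\xi_i$ with means $\lambda_i$;
\item[(b)] $\E[Y\prod_{i\le s}(C_i)_{a_i}]/\E Y\to\prod_{i\le s}(\lambda_i(1+\epsilon_i))^{a_i}$ for all fixed $a_1,\dots,a_s$;
\item[(c)] $\E Y^2/(\E Y)^2\to\exp(\sum_i\lambda_i\epsilon_i^2)$.
\end{enumerate}
Then $Y/\E Y$ converges in distribution to $\prod_i(1+\epsilon_i)^{\xi_i}e^{-\lambda_i\epsilon_i}$. This product converges almost surely and in $L^2$, and it is almost surely positive.
\end{lem}

\begin{lem}\label{low}
For all sufficiently small $\varepsilon>0$, we have $\sum_{1\le d\le\varepsilon n}\E Z_d\to0$. The same holds conditionally on a fixed word of admissible weight $w$ being a codeword, if $1-2w/n\to\beta\in I$ and $\varepsilon$ is small in terms of $\beta$.
\end{lem}

\begin{proof}
Fix $d$ variables, with $ld$ even. They form the support of a codeword exactly when their half-edges occupy a set of sockets that meets every check evenly. Such a set is a union of $ld/2$ pairs, each lying within one check. So there are at most $\binom{m\binom k2}{ld/2}$ such sets.

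Each set is occupied with probability at most $(ld)!\,(cn)^{-ld}$ for some $c>0$. Indeed, if we expose the half-edges one at a time, each is matched uniformly to one of at least $cn$ free sockets. This remains true in the conditioned model, given the values of the sockets, because both values occur on a positive fraction of the sockets. In both cases the expected number of codewords of weight $d$ is at most
\[ \binom nd\binom{m\binom k2}{ld/2}\frac{(ld)!}{(cn)^{ld}}\le\Big(\frac{Cd}n\Big)^{(l-2)d/2}, \]
where $C$ does not depend on the small number $\varepsilon$. If $C\varepsilon\le1/4$, the right side is at most $2^{-d}$, and it tends to $0$ for each fixed $d$. Dominated convergence finishes the proof.
\end{proof}

\begin{lem}\label{hyp}
Let $\tau>0$ and $0\le u<1$. Put
\[ \rho:=\tanh\frac{k\tau}2,\qquad\Lambda:=j\coth j\tau-\coth\tau,\qquad A:=\frac u{1-u},\qquad A_j:=\frac{ju^j}{1-u^j}. \]
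Then
\[ \Lambda\ge\frac{k-2}2\rho,\qquad \rho\,j\coth j\tau\ge\frac k2,\qquad 0\le A-A_j\le\frac{k-2}2 . \]
\end{lem}

\begin{proof}
Let $h=k\tau/2$ and $g=(k-2)\tau/2$. The addition formulas give
\[ \Lambda=\frac{(k-2)\sinh h\cosh h-k\sinh g\cosh g}{\cosh^2h-\cosh^2g}. \]
Since $z^{-1}\sinh z$ is increasing, $k\sinh g\le(k-2)\sinh h$. Hence
\[ \Lambda\ge\frac{(k-2)\sinh h}{\cosh h+\cosh g}\ge\frac{k-2}2\rho . \]
The second claim follows from the concavity of $\tanh$ on $[0,\infty)$, because $k/2\le j$. For the third, $A-A_j$ is the mean of the law on $\{0,\dots,j-1\}$ with weights proportional to $u^i$. These weights are non-increasing, so the mean lies in $[0,(j-1)/2]$.
\end{proof}

\section{Maximizers of the Free Energy}\label{max}

\subsection{Proof of Proposition \ref{known} (ii)}\label{one}
We have $dH(\nu_x)/d\beta=-k\ath x$ and $\eta'(\beta)=-\ath\beta$. Also, \eqref{beta} says that $\ath\beta=\ath x+\ath x^j$. Therefore
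\[ f'(\beta)=(l-1)\ath x^j-\ath x . \]
The derivative of the right side in $x$ is $Q(x)/(1-x^{2j})$, where
\[ Q(x)=(l-1)jx^{j-1}-\sum_{i=0}^{j-1}x^{2i}. \]
Only one coefficient of $Q$ is positive, so by Descartes' rule of signs $Q$ has at most two positive roots. Since $Q(0)<0<Q(1)$ and $Q(x)\to-\infty$ as $x\to\infty$, exactly one root lies in $(0,1)$.

Thus, on $[0,1)$, the function $f'$ starts at $0$, decreases, and then increases. It tends to $+\infty$ because $l\ge3$. So there is $\beta_1\in(0,1)$ with $f'<0$ on $(0,\beta_1)$ and $f'>0$ on $(\beta_1,1)$. All the claims follow from $f(0)>0=f(1)$. \qed

\subsection{Reduction to two odds ratios}\label{reduce}
Let $\cT:=\{(x,y):2|x|<1+y<2\}$, the set on which $p:=\mu_{x,y}$ is strictly positive. Let $\nu_{x,y}$ be the law of $k$ independent samples from $p$, conditioned to lie in $\cE\times\cE$. These laws form a full minimal exponential family with sufficient statistics $\sum_i(\sigma_i+\sigma_i')$ and $\sum_i\sigma_i\sigma_i'$.

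We use the standard properties of such families \cite{Bro}. The map from $(x,y)$ to the parameters $(\beta,t)$ of the one-position marginal is an analytic diffeomorphism from $\cT$ onto the interior of $\cD$. The law $\nu_{x,y}$ attains $\Psi(\beta,t)$. The Hessian of $\Psi$ is negative definite, and
\[ d\Psi=-k\sum_{\sigma,\sigma'}\log p(\sigma,\sigma')\,d\mu_{\beta,t}(\sigma,\sigma'). \]

The coordinatewise product of $j$ independent samples from $p$ has law $r:=\mu_{x^j,y^j}$. Hence $\mu_{\beta,t}$ is proportional to $pr$, which gives
\begin{equation}\label{bt}
\beta=\frac{x(1+y^j)+x^j(1+y)}{1+2x^k+y^k},\qquad t=\frac{y+y^j+2x^k}{1+2x^k+y^k}.
\end{equation}
It also gives $dF=\sum\big((l-1)\log r-\log p\big)\,d\mu_{\beta,t}$. Define the log odds ratios of $p$ and $r$ by
\begin{equation}\label{ST}
e^T=\frac{p(+,+)p(-,-)}{p(+,-)^2}=1+\frac{4(y-x^2)}{(1-y)^2},\qquad e^S=1+\frac{4(y^j-x^{2j})}{(1-y^j)^2},
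\end{equation}
and put
\[ P:=\ath\frac{2x}{1+y},\qquad M:=\ath\frac{2x^j}{1+y^j}. \]
Then
\begin{equation}\label{grad}
\partial_tF=\tfrac14\big((l-1)S-T\big),\qquad\partial_\beta F=(l-1)M-P,\qquad P+M=\ath\frac{2\beta}{1+t}.
\end{equation}

For $\beta\in I$, the set of $t$ with $(\beta,t)\in\cD$ is a closed interval with right endpoint $1$. By convexity, its interior points give interior points of $\cD$. Since $\partial_t\Psi=-kT/4$, we have $\partial_tT>0$. In particular, $(\beta,T)$ is a coordinate system on the interior of $\cD$. Finally, $y=x^2$ makes $\nu_{x,y}$ a product law, and then $t=\beta^2$. So $T$, $y-x^2$ and $t-\beta^2$ all have the same sign.

\subsection{Positively correlated pairs}

\begin{lem}\label{pos}
Let $\beta\in I$ and $\beta^2<t<1$. If $\partial_tF(\beta,t)=0$, then $\partial_t^2F(\beta,t)>0$.
\end{lem}

\begin{proof}
\emph{Step 1: coordinates.} The region $y>x^2$ of $\cT$ is parametrized by
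\[ y=e^{-2\tau},\qquad x=be^{-\tau},\qquad(b,\tau)\in(-1,1)\times(0,\infty). \]
Put $u=b^2$ and $D=\cosh k\tau+b^k$, and use the notation of Lemma \ref{hyp}. Equations \eqref{bt} and \eqref{ST} become
\begin{equation}\label{hypST}
\beta=\frac{b\cosh j\tau+b^j\cosh\tau}{D},\qquad e^T-1=\frac{1-u}{\sinh^2\tau},\qquad e^S-1=\frac{1-u^j}{\sinh^2j\tau}.
\end{equation}
Differentiation gives $D^2\partial_b\beta=U$ and $D^2\partial_\tau\beta=-bV$, where
\begin{align*}
U&=\cosh k\tau\cosh j\tau+jb^{j-1}\cosh k\tau\cosh\tau-jb^{j+1}\cosh j\tau-b^{2j}\cosh\tau,\\
V&=\sinh k\tau\cosh j\tau+j\sinh\tau+b^{j-1}(j\sinh k\tau\cosh\tau+\sinh j\tau)\\
&\qquad-jb^{j+1}\sinh j\tau-b^{2j}\sinh\tau .
\end{align*}
Let $h=k\tau/2$ and $g=(k-2)\tau/2$, so that $j\tau-h=h-\tau=g$. Comparing coefficients of the powers of $b$, we find
\begin{align*}
U\cosh h-V\sinh h&=\cosh g\,\big(1+jb^{j-1}-jb^{j+1}-b^{2j}\big)\\
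&\qquad+\sinh h\,(\sinh j\tau-j\sinh\tau)(1-b^{j-1}).
\end{align*}
The first bracket equals $(1-b^2)\big(jb^{j-1}+\sum_{i=0}^{j-1}b^{2i}\big)$, which is positive by the AM--GM inequality. The second term is also positive. Therefore
\begin{equation}\label{UV}
U>\rho V .
\end{equation}

\emph{Step 2: differentiating at fixed $\beta$.} The vector field $\cL:=-bV\partial_b-U\partial_\tau$ satisfies $\cL\beta=0$. By \eqref{hypST},
\begin{align*}
\cL T&=2(1-e^{-T})\,(U\coth\tau+VA),\\
\cL S&=2(1-e^{-S})\,(Uj\coth j\tau+VA_j).
\end{align*}
Up to sign, $\cL T$ is $D^2$ times the Jacobian of $(b,\tau)\mapsto(\beta,T)$, so it never vanishes. It is positive at $b=0$, and hence everywhere. It follows that $\cL$ is a positive multiple of $\partial_t$, and that
\begin{equation}\label{posT}
U\coth\tau+VA>0 .
\end{equation}

Now suppose that $T=(l-1)S$. By \eqref{grad}, we must show that $(l-1)\cL S>\cL T$. The function $\phi(z)=(1-e^{-z})/z$ is decreasing, and $0<S\le T/2$ because $l\ge3$. Thus
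\[ (l-1)\frac{1-e^{-S}}{1-e^{-T}}=\frac{\phi(S)}{\phi(T)}\ge\frac{\phi(T/2)}{\phi(T)}=1+\theta,\qquad\text{where }\theta:=\tanh\frac T4 . \]
In view of \eqref{posT}, it is enough to prove
\begin{equation}\label{goal}
(1+\theta)(Uj\coth j\tau+VA_j)>U\coth\tau+VA .
\end{equation}

\emph{Step 3: proof of \eqref{goal}.} If $V\le0$, then $U>0$ by \eqref{posT}. Since $\Lambda>0$ and $A_j\le A$, the second factor on the left of \eqref{goal} already exceeds the right side, which is positive.

Let $V>0$. The coefficient of $U$ in the difference of the two sides is $\Lambda+\theta j\coth j\tau>0$. By \eqref{UV}, it suffices to show that
\[ \rho\Lambda+\theta\rho j\coth j\tau+\theta A_j\ge A-A_j . \]
Put $a:=\rho\Lambda$. By the last two bounds in Lemma \ref{hyp}, this follows from
\begin{equation}\label{last}
1+a+\theta A_j\ge(1-\theta)\frac k2 .
\end{equation}
Suppose that \eqref{last} fails. Using first $A_j\ge0$, and then $A_j\ge A-\frac{k-2}2=\frac1{1-u}-\frac k2$, we obtain
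\begin{equation}\label{fail}
1-\theta>\frac{2(1+a)}k\qquad\text{and}\qquad a+\frac\theta{1-u}<\frac{k-2}2 .
\end{equation}
The definition of $\theta$ gives $e^T-1=4\theta/(1-\theta)^2$. So \eqref{hypST} and the first inequality in \eqref{fail} yield
\[ \frac\theta{1-u}=\frac{(1-\theta)^2}{4\sinh^2\tau}>\frac{(1+a)^2}{k^2\sinh^2\tau}\ge\frac a{\sinh^2h}, \]
where we used $(1+a)^2\ge4a$ and $k\sinh\tau\le2\sinh h$. The second inequality in \eqref{fail} now gives
\[ \frac{k-2}2>a\Big(1+\frac1{\sinh^2h}\Big)=\frac a{\rho^2}=\frac\Lambda\rho . \]
This contradicts the first bound in Lemma \ref{hyp}. Hence \eqref{last} holds.
\end{proof}

\subsection{Negatively correlated pairs}

\begin{lem}\label{neg}
Let $(\beta,t)$ be an interior point of $\cD$ with $t<\beta^2$. If $k$ is odd, or if $t\ge0$, then $\partial_tF(\beta,t)>0$.
\end{lem}

\begin{proof}
Here $y<x^2$ and $T<0$. Suppose first that $y\ge-x^2$. Then $x\ne0$ and
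\[ x^{2j}-y^j\le jx^{2j-2}(x^2-y). \]
Writing $1$ and $y$ as $\frac{1+y}2\pm\frac{1-y}2$ and expanding, we also get
\[ 1-y^j\ge j(1-y)\Big(\frac{1+y}2\Big)^{j-1}\ge j(1-y)|x|^{j-1}. \]
By \eqref{ST}, these two bounds give $1-e^S\le(1-e^T)/j$. Convexity of the exponential function then gives $S\ge T/j$. Since $l-1<j$ and $T<0$, we conclude that $(l-1)S-T>0$.

Suppose next that $y<-x^2$. If $k$ is odd, then $j$ is even, so $S>0$ and again $(l-1)S-T>0$. If $k$ is even, then $y^j<0$. Also $|x|<1/2$, so $2x^k\le x^2<-y$. By \eqref{bt} this forces $t<0$, which is excluded.
\end{proof}

\begin{lem}\label{even}
Let $k$ be even, $\beta\in I$, $t<0$ and $(\beta,t)\in\cD$. Then
\[ F(\beta,t)\le2f(\beta)+f(t)-f(0). \]
\end{lem}

\begin{proof}
Since $k$ is even, $f$, $F$ and $\cD$ are invariant under $\beta\mapsto-\beta$. By this symmetry and continuity, we may assume that $\beta\ge0$ and that $(\beta,t)$ is interior. The segment from $(0,t)$ to $(\beta,t)$ then lies in the interior of $\cD$.

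At $(0,t)$ we have $x=0$. Under $\nu_{0,y}$, the first word is uniform on $\cE$, and the coordinatewise product of the two words is independent of it with law $\nu_y$. Hence $F(0,t)=f(0)+f(t)$. It remains to prove that $\partial_\beta F\le2f'$ at every point of the segment.

Take such a point, and call it $(\beta,t)$ again. As $j$ is odd, \eqref{bt} shows that $x\ge0$ and $y<0$. Let $P_0,M_0$ be the values of $P,M$ at $(\beta,\beta^2)$. Since $S=T=0$ there, \eqref{ends} and \eqref{grad} give
\[ 2f'(\beta)=(l-1)M_0-P_0,\qquad P+M\ge P_0+M_0 . \]
For $z\ge0$, let $\psi(z):=\ath(2^{1-j}\tanh^jz)$, an increasing function. At every point of $\cT$,
\[ \tanh M=2^{1-j}\,\frac{(1+y)^j}{1+y^j}\,\tanh^jP . \]
The fraction is at most $1$ for $y\le0$ and at least $1$ for $y\ge0$. Therefore
\[ M\le\psi(P),\qquad M_0\ge\psi(P_0). \]
If $P<P_0$, these bounds would give $P+M<P_0+M_0$. So $P\ge P_0$.

Finally, with $s=\tanh z$, and using $j\ge3$ and $l\le j$,
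\[ (l-1)\psi'(z)=(l-1)\frac{2^{1-j}js^{j-1}(1-s^2)}{1-4^{1-j}s^{2j}}\le j(j-1)2^{1-j}\cdot\frac14\cdot\frac{16}{15}\le\frac25 . \]
Thus $(l-1)\psi(z)-z$ is decreasing, and
\[ \partial_\beta F(\beta,t)\le(l-1)\psi(P)-P\le(l-1)\psi(P_0)-P_0\le2f'(\beta). \qedhere \]
\end{proof}

\subsection{Proof of Theorem \ref{land}}
By Lemma \ref{pos}, the continuous function $F(\beta,\cdot)$ has no local maximum in $(\beta^2,1)$. On this interval it is therefore strictly less than the larger of its two endpoint values, which are given by \eqref{ends}.

Let $t<\beta^2$. If $k$ is odd or $t\ge0$, Lemma \ref{neg} shows that $F(\beta,\cdot)$ is strictly increasing on $[t,\beta^2]$, so $F(\beta,t)<2f(\beta)$. If $k$ is even and $t<0$, then $f(t)=f(-t)<f(0)$ by Proposition \ref{known} (ii), and Lemma \ref{even} gives the same conclusion.

It remains to prove \eqref{hess}. At $t=\beta^2$ we have $S=T=0$, so $\partial_tF=0$. Letting $y\to x^2$ in \eqref{ST} gives, at this point,
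\[ \frac{\partial_tS}{\partial_tT}=jx^{2j-2}\Big(\frac{1-x^2}{1-x^{2j}}\Big)^2=j\kappa^2 . \]
Moreover, $S+T$ is the log odds ratio of $\mu_{\beta,t}$, so
\[ \partial_tS+\partial_tT=\frac14\sum_{\sigma,\sigma'}\frac1{\mu_{\beta,\beta^2}(\sigma,\sigma')}=\frac1{4v^2}. \]
Solving for $\partial_tS$ and $\partial_tT$ and substituting in \eqref{grad} gives the formula in \eqref{hess}. It is negative by \eqref{KS}. \qed

\end{document}
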